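\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\mF{{\mathbb F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\WLD}{W_{1/2}}
\DeclareMathOperator{\Ws}{W}
\DeclareMathOperator{\Ds}{D}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\en}{en}
\def\mltst#1{\{\!\!\{#1\}\!\!\}}

\begin{document}

\title{On the power of the Weisfeiler algorithm of depth-$m$ stabilization}
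\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deep stabilization of B.~Weisfeiler strengthens the Weisfeiler-Leman algorithm by individualizing vertices recursively. Chen, Ren and Ponomarenko stated that depth~$1$ already gives the power of the $3$-dimensional Weisfeiler-Leman algorithm. We give a counterexample to this statement and find the depth that is really needed. For every fixed $k\ge 3$, the least depth at which the stabilization subsumes the $k$-dimensional algorithm on all graphs with at most $n$ vertices is $n/(\log n)^{\Theta(1)}$.

We also prove that the $4$-dimensional algorithm does not distinguish the incidence graphs of any two projective planes of the same order. This is best possible: for the Desarguesian plane of even order $q\ge 16$, the incidence graph has Weisfeiler-Leman dimension exactly~$5$.
\end{abstract}

\maketitle

\section{Introduction}

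The algorithm $\WL$ of B.~Weisfeiler and A.~Leman \cite{WL} associates with a graph $\cG$ on a set $\Omega$ a canonical partition of $\Omega^2$, the coherent configuration of~$\cG$. Two ways of strengthening it were soon found. The $k$-dimensional algorithm $\WL_k$ colors $k$-tuples instead of pairs, and its output projects to a coherent configuration $\pr_2\WL_k(\cG)$. The deep stabilization of Weisfeiler \cite[Section~O]{We} stays with pairs and uses recursion. We denote by $\Ds_m$ the following form of the \emph{depth-$m$ stabilization}. The algorithm $\Ds_0$ is $\WL$. The algorithm $\Ds_m$ individualizes each vertex in turn, runs $\Ds_{m-1}$, refines the color of every pair by the multiset of the colors that the pair received, applies $\WL$, and repeats all this until nothing changes.

The two approaches were compared by G.~Chen, Q.~Ren and I.~Ponomarenko \cite{CRP}. They studied two versions of the depth-$1$ stabilization: a simplified one, $\WLD$, and the full one, $\Ws$, which individualizes pairs of vertices as well. These are no stronger than $\Ds_1$ and $\Ds_2$, respectively (Proposition~\ref{p:compare}). The main results of that paper (Theorems~1.1 and~1.2 and formula~(1) there) state that
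\begin{equation}\label{e:crp}
\pr_2\WL_3(\cG)=\WLD(\cG)\quad\text{and}\quad \pr_2\WL_3(\cG)\le\Ws(\cG)\le\pr_2\WL_4(\cG)
\end{equation}
for all colored graphs $\cG$, and that $\WL_3$ and $\WLD$ distinguish and identify the same graphs. Here $\cX\le\cY$ means that $\cY$ refines~$\cX$.

The upper bounds on $\WLD$ and $\Ws$ in these statements are correct, but the lower bounds are not. In Subsection~\ref{s:example}, we exhibit two colored graphs with $114$ vertices that are distinguished by $\WL_3$ and not by $\WLD$, show that the equality and the first inclusion in~\eqref{e:crp} fail, and locate the gap in the proof. This reopens the question behind~\eqref{e:crp}: how deep must the stabilization be to reach~$\WL_3$? We answer it in every dimension. Denote by $m_k(n)$ the least $m$ such that
$$
\pr_2\WL_k(\cG)\le\Ds_m(\cG)
$$
for all colored graphs $\cG$ with at most $n$ vertices.

\begin{theorem}\label{t:main}
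There is a constant $c>0$, and for each $k\ge3$ there are constants $C_k,\varepsilon_k>0$, such that for all sufficiently large $n$,
$$
\frac{c\,n}{\log n\,\log\log n}\ \le\ m_k(n)\ \le\ \frac{C_k\,n}{(\log n)^{\varepsilon_k}}.
$$
\end{theorem}

Thus an almost linear depth is necessary already for $k=3$, and yet a sublinear depth suffices for every fixed~$k$. We do not determine the exact power of the logarithm; our proof gives $\varepsilon_k=1/(28(k+1)!)$. Individualizing a pair of vertices at each level of the recursion, as $\Ws$ does, changes the required depth by a factor of at most~$2$. The same bounds hold when the algorithms are used as isomorphism tests.

\begin{theorem}\label{t:equiv}
With the same constants, the following hold for all sufficiently large~$n$.
\begin{enumerate}
\item There is a colored graph of Weisfeiler-Leman dimension~$3$, with at most $n$ vertices and with color classes of size $O(1)$, that is not identified by $\Ds_m$ for any $m\le cn/(\log n\log\log n)$.
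\item If $m\ge C_kn/(\log n)^{\varepsilon_k}$, then any two $\Ds_m$-equivalent colored graphs with at most $n$ vertices are $\WL_k$-equivalent.
\end{enumerate}
\end{theorem}

The graphs of \cite{CFI} require linear depth, but their dimension is linear too. By Theorem~\ref{t:equiv}, graphs of bounded dimension never require linear depth, although they can come within a factor $\log n\log\log n$ of it. For fixed parameters, the comparison of the two hierarchies is now complete.

\begin{corollary}\label{c:hier}
Let $m\ge0$ and $k\ge2$. The inclusion $\Ds_m(\cG)\le\pr_2\WL_k(\cG)$ holds for all colored graphs $\cG$ if and only if $k\ge m+2$, and the opposite inclusion holds for all of them if and only if $k=2$. The operators $\Ws$ and $\pr_2\WL_3$ are incomparable.
\end{corollary}

The closest earlier separations known to us are the following two. G.~Rattan and T.~Seppelt \cite{RS} proved that one individualization followed by color refinement is weaker than~$\WL$. S.~Ra{\ss}mann, G.~Schindling and P.~Schweitzer \cite{RSS} proved that no fixed number of non-reusable pebbles compensates for the loss of a reusable one. In their game, an individualized vertex is never released, whereas $\Ds_m$ releases it and iterates. Our lower bound uses parity constraints placed along an acyclic graph, as in \cite{Im,BN,GLN}, and a recursion modeled on the graphs of W.~Paul, R.~Tarjan and J.~Celoni \cite{PTC}. Parity constraints can cancel, so the pebbling bound of \cite{PTC} does not apply and a different argument is given. The upper bound begins with a reduction of color classes in the spirit of \cite{ZKT,KN,SS} and a standard passage to coset constraints (see \cite{BG}). We then shorten a refutation of these constraints by adapting the sunflower method of \cite{IPZ}, and apply a theorem of P.~Dymond and M.~Tompa~\cite{DT}.

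The results of \cite{CRP} were applied there, together with those of \cite{EP}, to conclude that the incidence graphs of projective planes of the same order are $\WL_3$-equivalent. That deduction uses the implication which turns out to be false. The conclusion is nevertheless true, and a direct argument gives one more dimension.

\begin{theorem}\label{t:planes}
The incidence graphs of any two finite projective planes of the same order are $\WL_4$-equivalent.
\end{theorem}

This raises the lower bound $4$ of \cite[Corollary~1.5]{CRP} to the optimal value.

\begin{corollary}\label{c:planes}
If the projective plane of order $q$ is not unique up to isomorphism, then the incidence graph of each plane of order $q$ has Weisfeiler-Leman dimension at least~$5$. Equality holds for the Desarguesian plane of every even order $q\ge16$.
\end{corollary}

Sections~\ref{s:cc} and~\ref{s:deep} contain the background and the basic properties of the deep stabilization. In Section~\ref{s:graphs}, we turn linear systems into graphs and obtain the counterexamples to~\eqref{e:crp}. The systems needed for the lower bound are constructed in Section~\ref{s:circuits}, and the main tool for the upper bound is developed in Section~\ref{s:cosets}. Theorems~\ref{t:main} and~\ref{t:equiv} and Corollary~\ref{c:hier} are proved in Section~\ref{s:proofs}. Section~\ref{s:planes} deals with projective planes.

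\section{Coherent configurations and the $k$-dim WL}\label{s:cc}

We use the terminology of \cite{CP}, where the facts on coherent configurations recalled below can be found.

\subsection{Notation}
All sets are finite, and logarithms are to base~$2$. The concatenation of tuples $y$ and $x$ is written as $yx$. For $s\subseteq\Omega^2$ and $\alpha\in\Omega$, we put $\alpha s=\{\beta:(\alpha,\beta)\in s\}$ and $1_\alpha=\{(\alpha,\alpha)\}$. The Hamming weight of a vector $v$ is denoted by~$|v|$.

\subsection{Rainbows and coherent configurations}
A (colored) \emph{rainbow} $\cX$ on $\Omega$ is a coloring of $\Omega^2$ such that no color occurs both on and off the diagonal, and the color of $(\alpha,\beta)$ determines that of $(\beta,\alpha)$. A vertex colored graph is a rainbow in the obvious way. The color classes are the \emph{basis relations}, their unions are the \emph{relations}, and the classes on the diagonal define a partition of $\Omega$ into \emph{fibers}. We write $\cX\le\cY$ if all relations of $\cX$ are relations of~$\cY$. The \emph{type} of a tuple $z$ consists of the colors of all pairs $(z_i,z_j)$ and the equalities between the entries.

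A rainbow is a \emph{coherent configuration} if, for any basis relations $r$ and $s$, the number of points $\gamma$ with $(\alpha,\gamma)\in r$ and $(\gamma,\beta)\in s$ depends only on the color of $(\alpha,\beta)$. In this case, the composition of two relations is a relation, each basis relation $s$ lies in a product $\Gamma\times\Delta$ of two fibers, and its \emph{valency} $|\alpha s|$ is the same for all $\alpha\in\Gamma$. The smallest coherent configuration refining $\cX$ is $\WL(\cX)$. For a tuple $y$, the smallest one that refines $\cX$ and has all $1_{y_i}$ as relations is denoted by~$\cX_y$. If $s$ is a relation of $\cX$, then $\alpha s$ is a union of fibers of~$\cX_\alpha$.

An \emph{algebraic isomorphism} $\varphi:\cX\to\cX'$ of coherent configurations is a bijection of basis relations that preserves the above numbers. It preserves valencies and sizes of fibers. It also takes the coherent configuration generated by any set of relations to the one generated by their images. A \emph{$yy'$-extension} of $\varphi$ is an algebraic isomorphism $\cX_y\to\cX'_{y'}$ that extends $\varphi$ and takes each $1_{y_i}$ to~$1_{y'_i}$.

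\subsection{The pebble game}
Let $k\ge2$, and let $\cX$ and $\cX'$ be rainbows on sets $\Omega$ and $\Omega'$ of equal size. A position of the \emph{$(k+1)$-pebble game} is a pair of tuples $(z,z')$ of the same length at most $k+1$. In each round, Spoiler removes pebble pairs so that at most $k$ remain, Duplicator chooses a bijection $f:\Omega\to\Omega'$, and Spoiler pebbles a pair $(\alpha,f(\alpha))$. Spoiler wins as soon as the types of the two tuples differ. We write $z\equiv_kz'$ if Duplicator can play forever starting from $(z,z')$.

By \cite{CFI,He}, two $k$-tuples get the same color from $\WL_k$ if and only if they are related by~$\equiv_k$. Hence the basis relations of $\pr_2\WL_k(\cX)$ are the classes of $\equiv_k$ on~$\Omega^2$, and $\cX$ and $\cX'$ are \emph{$\WL_k$-equivalent} if and only if Duplicator can play forever from the empty position. Such rainbows satisfy the same first order sentences with $k+1$ variables \cite{CFI}. An algorithm \emph{identifies} a graph if every graph equivalent to it is isomorphic to it. The \emph{Weisfeiler-Leman dimension} of a graph is the least $k$ for which $\WL_k$ identifies it.

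\section{Deep stabilization}\label{s:deep}

\subsection{The depth-$m$ stabilization}
It is convenient to unroll the recursion. Given a rainbow $\cX$, we keep a coloring $c_y$ of $\Omega^2$ for every tuple $y$ of length $|y|\le m$. Initially, $c_y(x)$ is the type of~$yx$. It is then refined by the following data until the partition of all pairs $(y,x)$ stabilizes:
\begin{itemize}
\item the multiset $\mltst{(c_y(x_1,\alpha),c_y(\alpha,x_2)):\alpha\in\Omega}$;
\item the multiset $\mltst{c_{y\alpha}(x):\alpha\in\Omega}$, if $|y|<m$;
\item the color $c_{y^-}(x)$, if $|y|>0$, where $y^-$ is $y$ without its last entry.
\end{itemize}
The final partition does not depend on the order of the refinements, and performing them depth first gives the recursive procedure of the introduction. From now on, $c_y$ denotes the final coloring and $\cX^y$ the corresponding partition of~$\Omega^2$. For the empty tuple, we write $c$ and $\Ds_m(\cX)$. To compare $\cX$ with a rainbow $\cX'$, whose colorings are denoted by $c'_{y'}$, we process both simultaneously. They are \emph{$\Ds_m$-equivalent} if $c$ and $c'$ use the same colors.

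A set $\cR$ of quadruples $(y,x;y',x')$, where $x\in\Omega^2$, $x'\in\Omega'^2$ and $|y|=|y'|\le m$, is said to be \emph{stable} if each of its elements satisfies the following conditions:
\begin{enumerate}
\item[(R0)] $yx$ and $y'x'$ have the same type;
\item[(R1)] for some bijection $f:\Omega\to\Omega'$ and all $\alpha$, the set $\cR$ contains both $(y,(x_1,\alpha);y',(x'_1,f(\alpha)))$ and $(y,(\alpha,x_2);y',(f(\alpha),x'_2))$;
\item[(R2)] if $|y|<m$, then $(y\alpha,x;y'f(\alpha),x')\in\cR$ for some bijection $f$ and all $\alpha$;
\item[(R3)] if $|y|>0$, then $(y^-,x;y'^-,x')\in\cR$.
\end{enumerate}
The quadruples with $c_y(x)=c'_{y'}(x')$ form a stable set. By induction on the number of refinements, this set contains every stable set. It is therefore closed under reversing both $x$ and $x'$, and by (R0) and (R1), each $\cX^y$ is a coherent configuration. It is also clear that $\Ds_m(\cX)\le\Ds_{m+1}(\cX)$.

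Consider for a moment the variant of depth $m$ in which $y$ grows and shrinks by a pair of points at a time. It lies between $\Ds_m$ and $\Ds_{2m}$. To see this, restrict its stable sets to the tuples made of diagonal pairs, and restrict the stable sets of $\Ds_{2m}$ to the tuples of even length.

We say that $y$ and $y'$ are \emph{matched} if $c_y$ and $c'_{y'}$ have a color in common.

\begin{lemma}\label{l:match}
The following statements hold.
\begin{enumerate}
\item If $y$ and $y'$ are matched, then so are their corresponding initial segments, and there is a color preserving algebraic isomorphism $\cX^y\to\cX'^{y'}$. It extends those of the initial segments and takes each $1_{y_i}$ to $1_{y'_i}$.
\item If $y$ and $y'$ are matched and $|y|<m$, then there is a bijection $f$ such that $y\alpha$ and $y'f(\alpha)$ are matched for all~$\alpha$.
\item If $yz$ and $y'z'$ are matched and $|y|=|y'|$, then $c_y(z_i,z_j)=c'_{y'}(z'_i,z'_j)$ for all $i,j$.
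\item Let $c(x)=c'(x')$. If $m\ge1$, then $c_{x_1}(x)=c'_{x'_1}(x')$. If $m\ge2$, then $x$ and $x'$ are matched.
\end{enumerate}
\end{lemma}
\begin{proof}
Two applications of (R1) lead from any pair to any other pair. So matched tuples have the same set of colors, and (1) follows from (R0), (R1) and (R3). Statement (2) follows from (R2). For (3), note that the algebraic isomorphism given by $yz$ and $y'z'$ takes $\{(z_i,z_j)\}$ to $\{(z'_i,z'_j)\}$, and use (R3). For (4), apply (R2) once or twice; by (R0), the bijections take $x_i$ to~$x'_i$.
\end{proof}

\subsection{Two versions of the depth-$1$ stabilization}
We recall the definitions of \cite{CRP}. A coherent configuration $\cZ$ is \emph{sesquiclosed} \cite{Po} if
\begin{enumerate}
\item[(S1)] for all $\alpha$, the fibers of $\cZ_\alpha$ are the nonempty sets $\alpha s$, where $s$ is a basis relation of $\cZ$, and
\item[(S2)] $\id_\cZ$ has the $\alpha\alpha'$-extension whenever $\alpha$ and $\alpha'$ lie in one fiber.
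\end{enumerate}
The smallest sesquiclosed coherent configuration refining $\cX$ is $\WLD(\cX)$. Rainbows $\cX$ and $\cX'$ are \emph{$\WLD$-equivalent} if there is an algebraic isomorphism $\WLD(\cX)\to\WLD(\cX')$ that preserves the original colors and has the $\alpha\alpha'$-extension for all $\alpha,\alpha'$ in corresponding fibers.

For pairs $x,y,x',y'$, write $xy\sim x'y'$ if $\id_\cZ$ has the $yy'$-extension and it takes the basis relation containing $x$ to the one containing~$x'$. Let $n_y(x)$ be the number of pairs $y'$ with $xy\sim xy'$. The algorithm $\Ws$ starts with $\cZ=\WL(\cX)$. It separates two pairs $x,x'$ (diagonal or not) if $\id_\cZ$ has no $xx'$-extension, or if the functions $y\mapsto n_y(x)$ and $y\mapsto n_y(x')$ have different sets of values on the diagonal or on all of~$\Omega^2$. It then applies $\WL$ and repeats until $\cZ$ no longer changes.

\begin{proposition}\label{p:compare}
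For every rainbow $\cX$,
$$
\Ds_m(\cX)\le\pr_2\WL_{m+2}(\cX),\qquad \WLD(\cX)\le\Ds_1(\cX),\qquad \Ws(\cX)\le\Ds_2(\cX).
$$
Moreover, $\Ds_1$-equivalent rainbows are $\WLD$-equivalent.
\end{proposition}
\begin{proof}
The quadruples with $yx\equiv_{m+2}y'x'$ form a stable set, which gives the first inclusion. Next, let $\cZ\le\Ds_m(\cX)$ be a coherent configuration, and let $y,y'$ be matched tuples of~$\cX$. Then the algebraic isomorphism of Lemma~\ref{l:match}(1) restricts to the $yy'$-extension of~$\id_\cZ$.

For $m=1$ and $\cZ=\Ds_1(\cX)$, this observation and Lemma~\ref{l:match}(4) give (S2). If $c(\alpha,\beta)=c(\alpha,\beta')$, then $c_\alpha(\alpha,\beta)=c_\alpha(\alpha,\beta')$, so $\beta$ and $\beta'$ lie in one fiber of $\cX^\alpha\ge\cZ_\alpha$. This gives (S1) and the second inclusion.

Let $m=2$, $\cZ\le\Ds_2(\cX)$ and $c(x)=c(x')$. Then $x$ and $x'$ are matched, so $\id_\cZ$ has the $xx'$-extension. Applying (R2) twice, we get a permutation $y\mapsto y'$ of $\Omega^2$ that preserves the diagonal and satisfies $c_y(x)=c_{y'}(x')$. Hence $xy\sim x'y'$ for all~$y$. Since $\sim$ is an equivalence relation, it follows that $n_y(x)=n_{y'}(x')$. So $\Ws$ does not separate $x$ from $x'$, and the third inclusion follows by induction on the number of steps.

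Finally, let $\psi:\Ds_1(\cX)\to\Ds_1(\cX')$ be the color preserving algebraic isomorphism, and let $\varphi:\cZ\to\cZ'$ be its restriction to $\cZ=\WLD(\cX)$. By Lemma~\ref{l:match}, there is a bijection $f$ such that $\varphi$ has the $\alpha f(\alpha)$-extension for all~$\alpha$. These extensions carry (S1) and (S2) from $\cZ$ to~$\cZ'$. Thus $\WLD(\cX')\le\cZ'$, and equality holds by symmetry. Composing them with the extensions of $\id_\cZ$ given by (S2) yields all the required extensions of~$\varphi$.
\end{proof}

\section{Graphs of linear systems}\label{s:graphs}

\subsection{The construction}
Let $\cM$ be a system of linear equations over $\mF_2$, and let $\cM_0$ be the corresponding homogeneous system. The set of variables of an equation $B$ is denoted by $V_B$ and is assumed to be nonempty. We use a standard form of the construction of \cite{CFI}, cf.~\cite{NS}. The graph $\cG(\cM)$ has two vertices $(v,0)$ and $(v,1)$ of color $v$ for each variable~$v$. It has a vertex $(B,a)$ of color $B$ for each equation $B$ and each solution $a\in\mF_2^{V_B}$ of~$B$. The vertex $(B,a)$ is adjacent to the vertices $(v,a_v)$, $v\in V_B$. Corresponding equations of $\cM_0$ and $\cM$ define the same color. Denote by $\cH(\cM)$ the disjoint union of $\cG(\cM_0)$ and~$\cG(\cM)$.

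To every vertex $\alpha$ we attach an equation $B(\alpha)$ that depends only on its color: it is $B$ for the color $B$, and a fixed equation containing $v$ for the color~$v$. Let $\sigma$ be a partial assignment that is defined on $V_{B(\alpha)}$ and satisfies the equation $B(\alpha)$ of~$\cM$. Adding $\sigma$ to the second coordinate of $\alpha$ gives a vertex $\alpha+\sigma$ in the other half of~$\cH(\cM)$. The map $\alpha\mapsto\alpha+\sigma$ is bijective on each color class on which it is defined, and it preserves the types of tuples.

Given a system $\cL$, we define its \emph{tripling} $\hat\cL$ by the familiar device of splitting each variable into additive shares. Each variable $v$ is replaced by three variables $v^1,v^2,v^3$. Each equation $C$, say $\sum_{v\in V_C}v=\epsilon$, is replaced by three equations
$$
C^i:\qquad \sum_{v\in V_C}v^i+\sum_{j\ne i}u_C^{ij}=\epsilon\qquad(i=1,2,3),
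$$
where $u_C^{ij}=u_C^{ji}$ are three new variables. The sum of $C^1$, $C^2$ and $C^3$ is the equation $C$ in the unknowns $v^1+v^2+v^3$.

\subsection{Safe systems}
A partial assignment is \emph{$0$-safe} for $\cL$ if it satisfies every equation whose variables are all assigned. It is \emph{$(r+1)$-safe} if, for every equation $C$, one can give values to the unassigned variables of $C$ so that the result is $r$-safe. Clearly, an $r$-safe assignment is $0$-safe. The system $\cL$ is \emph{$m$-safe} if the empty assignment is.

\begin{lemma}\label{l:safe}
Let $\cL$ be $m$-safe and $\cM=\hat\cL$. Then $\cG(\cM_0)$ and $\cG(\cM)$ are $\Ds_m$-equivalent, and every fiber of $\Ds_m(\cH(\cM))$ meets both halves of~$\cH(\cM)$.
\end{lemma}
\begin{proof}
If $B(\alpha)=C^i$, put $C(\alpha)=C$. Given $y$ and $x$, let $\cM(y,x)$ be the subsystem that consists of $B(x_1)$, $B(x_2)$ and all the equations $C(y_h)^i$, where $h\le|y|$ and $i=1,2,3$. Let $\sigma$ be a solution of $\cM(y,x)$, defined exactly on the variables of this subsystem. For $0\le h\le|y|$, put
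$$
\rho_h(v)=\sigma(v^1)+\sigma(v^2)+\sigma(v^3),\qquad v\in V_{C(y_1)}\cup\dots\cup V_{C(y_h)}.
$$
Let $\cR$ consist of all quadruples $(y,x;y+\sigma,x+\sigma)$ for which each $\rho_h$ is $(m-h)$-safe. For every vertex $\alpha$, it contains a quadruple with $y$ empty and $x=(\alpha,\alpha)$. So both assertions will follow once we show that $\cR$ is stable. The argument is the same for the pair of graphs and for their union.

Condition (R0) is clear, and (R3) is obtained by restricting~$\sigma$. For (R1) and (R2), we construct for each equation $B=C^i$ an extension $\sigma_B$ of $\sigma$ that satisfies $B$, and use the bijection $f(\alpha)=\alpha+\sigma_{B(\alpha)}$. Put $\rho=\rho_{|y|}$.

For (R1), any such extension to $V_B$ will do, because the assignments $\rho_h$ do not change. It obviously exists if $B$ belongs to $\cM(y,x)$ or has an unassigned variable. In the remaining case, both variables $u_C^{ij}$, $j\ne i$, are assigned, and $C$ is none of the~$C(y_h)$. Hence $B(x_1)$ and $B(x_2)$ are the two equations $C^j$, $j\ne i$. They contain none of the variables $v^i$, $v\in V_C$. Since these variables are assigned, $\rho$ is defined on~$V_C$. Being $0$-safe, $\rho$ satisfies~$C$. Thus $\sigma$ satisfies $C^1+C^2+C^3$ and two of the summands, and so it satisfies~$B$.

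For (R2), let $\rho'$ be an $(m-|y|-1)$-safe extension of $\rho$ to~$V_C$. We need an extension of $\sigma$ that satisfies $C^1,C^2,C^3$ and induces~$\rho'$. If $C$ is one of the $C(y_h)$, take $\sigma$ itself. Otherwise, consider a variable $v\in V_C$ outside the domain of~$\rho$. Each of $B(x_1)$ and $B(x_2)$ contains at most one of $v^1,v^2,v^3$. So at least one of the three is unassigned, and we can make their sum equal to~$\rho'(v)$. Next, the set $J$ of indices $j$ for which $C^j$ is not in $\cM(y,x)$ is nonempty, and the variables $u_C^{jj'}$ with $j,j'\in J$ are still unassigned. We use them to satisfy all but one of the equations $C^j$, $j\in J$. The last one then holds because $\rho'$ satisfies~$C$.
\end{proof}

\subsection{Triangular systems}
A system of equations $C_1,\dots,C_{N+1}$ in variables $z_1,\dots,z_N$ is \emph{triangular} if, for each $i\le N$, the variable of largest index in $C_i$ is~$z_i$.

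\begin{lemma}\label{l:tri}
Let $\cL$ be a triangular system without solutions, and $\cM=\hat\cL$. Then $\WL_3$ identifies $\cG(\cM_0)$ and distinguishes it from $\cG(\cM)$. Moreover, some fiber of $\pr_2\WL_3(\cH(\cM))$ lies in one half of~$\cH(\cM)$.
\end{lemma}
\begin{proof}
Let $\cM'$ be any system without solutions that has the same left-hand sides as~$\cM$. We show that Spoiler wins with four pebbles from any position $(\alpha,\alpha')$, where $\alpha$ and $\alpha'$ are vertices of color $C_{N+1}^1$ in $\cG(\cM_0)$ and $\cG(\cM')$. The game may be played on these two graphs or on two copies of~$\cH(\cM')$.

Summing the triples of equations of $\cM'$ gives a system $\cL'$ with the left-hand sides of~$\cL$. A solution of $\cL'$ would give one of $\cM'$, by a suitable choice of the variables~$u_C^{ij}$. Hence the unique solution $\zeta$ of the first $N$ equations of $\cL'$ violates the last one.

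We say that a pebble pair on $(B,a)$ and $(B,a')$ \emph{carries} the solution $a+a'$ of the equation $B$ of~$\cM'$, and that a pair on $(v,i)$ and $(v,i')$ carries the value $i+i'$ of~$v$. If Spoiler pebbles a neighbor of a pebbled vertex, then the reply must be a neighbor of its partner. So the reply lies in $\cG(\cM')$, and the two pairs carry the same value of their common variable. Using one spare pebble, Spoiler can therefore slide a pebble from color $B$ to any color $B'$ through a variable $v\in V_B\cap V_{B'}$, keeping the carried value of~$v$.

In this way, he puts three pebbles on the colors $C^1,C^2,C^3$ for $C=C_{N+1}$. The carried solutions agree on the variables $u_C^{ij}$, for otherwise he wins with the spare pebble. So they define a solution $\rho$ of the equation $C$ of~$\cL'$, and $\rho(z_i)\ne\zeta(z_i)$ for some $z_i\in V_C$. He now slides the three pebbles through $z_i^1,z_i^2,z_i^3$ to the colors $C_i^1,C_i^2,C_i^3$. They define a solution of $C_i$ that differs from $\zeta$ at $z_i$, and hence also at some $z_{i'}$ with $i'<i$. He continues in the same way. As the index decreases, he eventually wins. For $\cM'=\cM$, this proves all assertions except the identification.

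Let $\cG'$ be $\WL_3$-equivalent to $\cG(\cM_0)$. Its color classes have the same sizes, each vertex of color $B$ has exactly one neighbor of each color $v\in V_B$, and there are no other edges. Label the two vertices of each color $v$ by $0$ and~$1$. Counting common neighbors shows that the vertices of color $B$ become $2^{|V_B|-1}$ distinct vectors at even distances from each other. So they form the solution set of an equation with the left-hand side of~$B$. Thus $\cG'\cong\cG(\cM')$ for a system $\cM'$ with the left-hand sides of~$\cM$. By the above, $\cM'$ has a solution $\sigma$, and $\alpha\mapsto\alpha+\sigma$ is the required isomorphism.
\end{proof}

\subsection{Counterexamples}\label{s:example}
Let $N=2^{m+1}-1$, and let $\cL$ be the system
$$
z_1=0,\quad z_1+z_2=0,\quad\dots,\quad z_{N-1}+z_N=0,\quad z_N=1.
$$
It is triangular and has no solutions. Suppose that a partial assignment omits $2^{r+1}-1$ consecutive variables, takes only the value $0$ before them, and takes only the value $1$ after them. Then it is $r$-safe. This is clear for $r=0$. For $r>0$, deleting the variables of one equation from the gap leaves at least $2^r-1$ consecutive variables, and induction applies. Thus $\cL$ is $m$-safe. By Lemmas~\ref{l:safe} and~\ref{l:tri},
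\begin{equation}\label{e:fail}
\pr_2\WL_3(\cH)\not\le\Ds_m(\cH),\qquad\text{where }\cH=\cH(\hat\cL).
\end{equation}
In view of Proposition~\ref{p:compare}, the cases $m=1$ and $m=2$ refute, respectively, the equality and the first inclusion in~\eqref{e:crp}.

For $m=1$, each half of $\cH$ has $21\cdot2+6\cdot4+6\cdot8=114$ vertices. The halves are $\WLD$-equivalent but not $\WL_3$-equivalent, and the first of them is identified by $\WL_3$ but not by~$\WLD$. They are the Cai-F\"urer-Immerman graphs over the Cartesian product of a triangle and a path with four vertices. Informally, the example works because this product has treewidth~$3$, and still contains a prism, of treewidth~$3$, after the deletion of any vertex.

The gap in \cite{CRP} is in the proof of Lemma~6.2. It is verified there that Duplicator survives the first round of the pebble game. However, the resulting position need not satisfy the hypothesis of that lemma once the pebble on the individualized point is removed.

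\section{Triangular systems of almost linear safety}\label{s:circuits}

The goal of this section is the following statement.

\begin{theorem}\label{t:system}
There is a constant $a$ such that for all sufficiently large $\ell$, some triangular system without solutions has $O(\ell2^\ell)$ equations, has at most $a$ variables in each equation, and is $m$-safe for all $m<2^\ell/(a\log(\ell+2))$.
\end{theorem}

\subsection{Two auxiliary lemmas}
A \emph{chain} of a system is a set $I$ of its equations, regarded as a vector over~$\mF_2$. The sum of their left-hand sides is a vector $\partial I$ indexed by the variables. A \emph{walk} is a sequence of chains that starts with $0$ and changes in one coordinate at each step. Its \emph{result} is the sum of the equations in its last chain.

\begin{lemma}\label{l:walk}
Let each equation of $\cL$ have at most $a$ variables. If every walk with the result $0=1$ contains a chain $I$ with $|\partial I|>am$, then $\cL$ is $m$-safe.
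\end{lemma}
\begin{proof}
For a set $V$ of variables, let $K_r(V)$ be the set of results of the walks in which every $\partial I$ involves at most $ar$ variables outside $V$, and the last one involves none. This is a linear space of equations, since one such walk can be followed by a translate of another. We claim that any solution $\rho\in\mF_2^V$ of $K_r(V)$ is $r$-safe. The lemma is the case $V=\varnothing$, $r=m$.

For $r=0$, note that each equation of $\cL$ with all its variables in $V$ lies in~$K_0(V)$. Let $r>0$ and $V'=V\cup V_C$ for an equation~$C$. Every equation of $K_{r-1}(V')$ that involves only variables of $V$ belongs to $K_r(V)$, and so is satisfied by~$\rho$. By linear algebra, $\rho$ extends to a solution of $K_{r-1}(V')$, which is $(r-1)$-safe by induction.
\end{proof}

\begin{lemma}\label{l:hash}
For every $0<\beta<1/2$, there is $h$ with the following property. Let $150\le q\le p$, and let $\cV\subseteq\mF_2^p$ consist of at most $2^{q/50}$ vectors, each of weight at least~$\beta p$. Then some $q\times p$ matrix $A$ with at most $h$ ones in each column satisfies $|Av|\ge q/5$ for all $v\in\cV$.
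\end{lemma}
\begin{proof}
Take an odd $R$ with $(1-2\beta)^R\le1/5$, and put $h=20R^2$. Let each row of $A$ be the sum of $R$ unit vectors, all drawn independently and uniformly. For $v\in\cV$, each coordinate of $Av$ equals $1$ with probability $(1-(1-2|v|/p)^R)/2\ge2/5$. By Hoeffding's inequality, the probability that $|Av|<3q/10$ for some $v\in\cV$ is at most $2^{q/50}e^{-q/50}<1/2$.

Call a row crowded if at least $h$ draws made for other rows coincide with one of its own draws. The expected number of such draws is at most $qR\cdot R/p\le R^2$, so a row is crowded with probability at most~$1/20$. Hence, with probability at least $1/2$, at most $q/10$ rows are crowded. Take a matrix that is good in both respects and replace its crowded rows by zero rows.
\end{proof}

\subsection{The circuits}
A \emph{circuit} has two kinds of variables, the \emph{inputs} and the linearly ordered \emph{gates}. Each gate \emph{reads} some inputs and some earlier gates, and its equation says that it equals their sum. Some gates that are not read by any gate are declared to be \emph{outputs}, and the other gates are \emph{internal}. A chain $I$ is now a vector indexed by the gates. Denote by $\inp(I)$ and $\out(I)$ the restrictions of $\partial I$ to the inputs and to the outputs. The \emph{energy} $\en(I)$ is the weight of the restriction of $\partial I$ to the internal gates. Note that $\out(I)$ is also the restriction of $I$ to the outputs, and that $I$ is determined by the restriction of $\partial I$ to the gates.

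Fix $0<\gamma\le1/50$ so small that, for every $w$, at most $2^{w/100}$ vectors of length $2w$ have weight at most $6\gamma w$. Then fix an integer $w_0\ge8/\gamma$ with $8(\log w_0+3)\le w_0/100$, and put
$$
w_j=2^jw_0,\qquad t_j=\frac{2^j}{\log(j+2)}.
$$
Thus $t_{j+1}\le2t_j$ and $8t_j\le\gamma w_j$. Let $h$ be given by Lemma~\ref{l:hash} for $\beta=\min\{\gamma/20,1/w_0\}$.

\begin{lemma}\label{l:circuit}
For each $j\ge0$, there is a circuit $\Gamma_j$ with $w_j$ inputs, $w_j$ outputs and at most $2(j+1)w_j$ gates that has the following properties.
\begin{enumerate}
\item[(P0)] Each gate reads at most $3h$ variables, of which at most $h$ are inputs. Each output reads at most $2h$ variables.
\item[(P1)] If $\en(J)<4t_j$ and $\gamma w_j\le|\out(J)|\le2\gamma w_j$, then $|\inp(J)|\ge w_j/5$.
\item[(P2)] Let $I^0,\dots,I^r$ be chains of energy less than $t_j$, such that $\inp(I^i+I^{i+1})$ and $\out(I^i+I^{i+1})$ have weight at most $2\gamma w_j$ for all $i<r$. Then $|\out(I^0+I^r)|\le\gamma w_j$.
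\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:hash}, there is a $w_0\times w_0$ matrix $A$ such that $|Av|\ge w_0/5$ whenever $0<|v|\le2\gamma w_0$. Let $\Gamma_0$ have no internal gates, and let an output $z$ read an input $x$ if $A_{xz}=1$. Then $\inp(J)=A\out(J)$, which gives (P1). The hypothesis of (P2) forces $\out(I^i+I^{i+1})=0$ for all $i$, so (P2) holds too.

Suppose that $\Gamma_j$ has been constructed, and write $w=w_j$ and $t=t_j$. The gates of $\Gamma_{j+1}$ are, in order:
\begin{itemize}
\item a set $U$ of $w$ new gates;
\item the gates of a first copy of $\Gamma_j$, with inputs $U$ and outputs $Y_1$;
\item the gates of a second copy of $\Gamma_j$, with inputs $Y_1$ and outputs $Y_2$;
\item a set $Y$ of $2w$ new gates, which are the outputs of $\Gamma_{j+1}$.
\end{itemize}
Their number $N$ is at most $4(j+2)w$. A gate $z\in Y$ reads $u\in Y_2$ if $B_{uz}=1$, where $B$ is a $w\times2w$ matrix given by Lemma~\ref{l:hash} such that
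\begin{equation}\label{e:B}
|Bv|\ge w/5\qquad\text{whenever }2\gamma w\le|v|\le6\gamma w.
\end{equation}
Put $T=U\cup Y_1\cup Y_2\cup Y$. In addition to what it already reads, a gate $z\in T$ reads an input $x$ of $\Gamma_{j+1}$ if $A_{xz}=1$, where $A$ is a $2w\times5w$ matrix chosen below. Denoting restrictions by subscripts, we have $\inp(I)=AI_T$.

Let $\inp_i$, $\out_i$ and $\en_i$ refer to the restriction of a chain to the $i$th copy, computed in~$\Gamma_j$. Then
\begin{equation}\label{e:energy}
\begin{split}
\en(I)={}&\en_1(I)+\en_2(I)+|I_U+\inp_1(I)|\\
&+|\out_1(I)+\inp_2(I)|+|\out_2(I)+B\out(I)|,
\end{split}
\end{equation}
which does not depend on~$A$. The number of sets of at most $8t$ gates does not exceed
$$
\Bigl(\frac{eN}{8t}\Bigr)^{8t}\le\bigl(2w_0(j+2)^2\bigr)^{8t}\le2^{8\cdot2^j(\log w_0+3)}\le2^{w/100}.
$$
Hence at most $2^{w/50}$ chains $J$ satisfy $\en(J)<8t$ and $|\out(J)|\le4\gamma w$. By Lemma~\ref{l:hash}, we can choose $A$ so that for all these chains,
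\begin{equation}\label{e:A}
|J_T|\ge\gamma w/4\quad\Rightarrow\quad|\inp(J)|\ge2w/5.
\end{equation}
This proves (P1) for $\Gamma_{j+1}$, and (P0) is clear from the construction.

Suppose that a sequence $I^0,\dots,I^r$ violates (P2) for~$\Gamma_{j+1}$. Cutting it at the first violation, we may assume that
\begin{equation}\label{e:cut}
2\gamma w<|\out(I^0+I^r)|\le6\gamma w.
\end{equation}
Below, $J$ denotes a sum $I^i+I^{i'}$. We have $\en(J)<4t\le\gamma w/2$, so each of the last three terms of \eqref{e:energy} for $J$ is at most $\gamma w/2$. If $i'=i+1$, then $|\inp(J)|\le4\gamma w<2w/5$, and \eqref{e:A} gives $|J_T|<\gamma w/4$. Therefore
\begin{equation}\label{e:step}
|\out_1(J)|,\ |\out_2(J)|<\gamma w/4\quad\text{and}\quad|\inp_1(J)|<\gamma w\qquad\text{if }i'=i+1.
\end{equation}

Call an index $i$ \emph{heavy} if $\en_2(I^i)\ge t$, and \emph{light} otherwise. For a heavy index, $\en_1(I^i)<t$. Consider an interval of heavy indices. By \eqref{e:step}, property (P2) of the first copy gives $|\out_1(J)|\le\gamma w$ for all $i,i'$ in this interval. Hence $|\inp_2(J)|\le3\gamma w/2<w/5$. By property (P1) of the second copy, $|\out_2(J)|$ does not lie between $\gamma w$ and $2\gamma w$. This weight is $0$ for $i'=i$ and changes by less than $\gamma w/4$ when $i'$ changes by~$1$. So it is less than $\gamma w$ throughout the interval. Allowing one more step at each end, we conclude that
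\begin{equation}\label{e:jump}
|\out_1(J)|,\ |\out_2(J)|\le3\gamma w/2\quad\text{and}\quad|\inp_2(J)|\le2\gamma w
\end{equation}
whenever all indices strictly between $i$ and $i'$ are heavy.

By \eqref{e:jump}, the subsequence of chains with light indices satisfies the hypothesis of (P2) for the second copy. So $\out_2$ changes by at most $\gamma w$ between the first and the last light index. Applying \eqref{e:jump} to the two remaining parts of the sequence (or to the whole sequence, if no index is light), we get $|\out_2(I^0+I^r)|\le4\gamma w$. Consequently,
$$
|B\out(I^0+I^r)|\le4\gamma w+\gamma w/2<w/5,
$$
contrary to \eqref{e:B} and~\eqref{e:cut}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:system}}
Take the equations of $\Gamma_\ell$ and substitute $0$ for all inputs. Let $y_1,\dots,y_w$ be the outputs, where $w=w_\ell$. Add new variables $p_1,\dots,p_w$ and the equations
$$
p_1+y_1=0,\qquad p_i+p_{i-1}+y_i=0\quad(1<i\le w),\qquad p_w=1.
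$$
The resulting system is triangular and has no solutions. It has $O(\ell2^\ell)$ equations, each with at most $a=3h+1$ variables.

Consider a walk with the result $0=1$. Its last chain contains the last equation. To cancel the variables $p_i$ and $y_i$, it must contain all the added equations and the equations of all outputs. Restricting the walk to the gates, we get a sequence of chains of $\Gamma_\ell$ along which $\out$ moves from $0$ to the all-one vector. At each step, $\inp$ changes in at most $h$ coordinates and $\out$ in at most one. For large $\ell$, we have $h\le2\gamma w$, and so by (P2), one of these chains has energy at least~$t_\ell$. No internal gate occurs in the added equations. Hence $|\partial I|\ge t_\ell$ for some chain $I$ of the walk, and Lemma~\ref{l:walk} completes the proof.\qed

\section{Systems of coset constraints}\label{s:cosets}

Fix $K\ge2$. A \emph{coset system} consists of a set of variables, a finite group $G_v$ for each variable $v$, and a set of constraints. A constraint has a \emph{scope} $C$ of at most $K$ variables, and is a subset of $G_C=\prod_{v\in C}G_v$ that is either empty or a coset of a subgroup. The system is \emph{$K$-consistent} if there are nonempty sets $S_C\subseteq G_C$, $|C|\le K$, such that $S_C$ is contained in all constraints with scope $C$, and $S_{C'}$ projects onto $S_C$ whenever $C\subseteq C'$.

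In the \emph{query game}, Questioner names variables one by one and Responder assigns values to them, which cannot be changed later. Questioner wins when some constraint is violated.

\begin{theorem}\label{t:query}
Let a coset system have at most $n$ variables, $n\ge2$, and groups of order at most~$2^\lambda$. Let $p\ge K!\,(K\lambda+2)$ be an integer. If the system is not $K$-consistent, then Questioner can win with
$$
O\Bigl(\frac np+\frac{p^{3K!}\,n}{\log n}\Bigr)
$$
questions, where the implied constant depends only on~$K$.
\end{theorem}

We need two known results. A \emph{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, the \emph{core}. By \cite{ER}, any family of more than $j!\,(L-1)^j$ sets of size $j$ contains a sunflower with $L$ members.

The second result concerns a game on an acyclic digraph with $E$ vertices and bounded indegree, one of whose vertices is challenged. In each round, the first player marks some vertices, and the second player either keeps the challenge or moves it to a vertex just marked. The game ends when all immediate predecessors of the challenged vertex are marked. By \cite{DT}, the first player can end the game after marking $O(E/\log E)$ vertices.

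\begin{proof}[Proof of Theorem~\ref{t:query}]
Questioner first uses a few questions to produce a short refutation of the system, and then searches in this refutation.

\smallskip
\emph{The refutation.} Questioner keeps a list of \emph{facts}, initially empty. Like a constraint, a fact has a scope of size at most $K$ and is a coset or the empty set. Denote by $S_C$ the set of elements of $G_C$ that satisfy all current facts with scopes contained in~$C$. Define $S_C^-$ in the same way using the scopes properly contained in~$C$. The set $C$ is \emph{live} if $S_C\ne S_C^-$. To \emph{impose} a set $R\subseteq G_C$ means to add the fact $S_C\cap R$ with scope $C$, provided that it differs from~$S_C$.

Put $a_1=1$ and, for $2\le j\le K$, put
$$
a_j=j(a_{j-1}+1),\qquad L_j=p^{a_{j-1}+1}.
$$
Then $a_j=j!\sum_{i=0}^{j-1}1/i!<3j!$. There are two kinds of moves.
\begin{itemize}
\item $\mathrm{Derive}_j$, $0\le j\le K$. Choose $C$ of size $j$ and a set $R\not\supseteq S_C$ that is either a constraint with scope $C$ or the projection to $C$ of some $S_{C'}$ with $C\subset C'$, $|C'|\le K$. Impose~$R$.
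\item $\mathrm{Ask}_j$, $2\le j\le K$. Choose a sunflower of $L_j$ live sets of size $j$ with nonempty core. Ask for each variable of the core, and impose the singleton formed by the answer.
\end{itemize}
Questioner always makes the first available move in the list
$$
\mathrm{Derive}_0,\ \mathrm{Derive}_1,\ \mathrm{Ask}_2,\ \mathrm{Derive}_2,\ \dots,\ \mathrm{Ask}_K,\ \mathrm{Derive}_K.
$$
He stops after $\mathrm{Derive}_0$, which produces the identically false fact. Until then, some move is available, because the system is not $K$-consistent.

\smallskip
\emph{The number of facts.} Consider the process up to any moment before $\mathrm{Derive}_0$. Let $M_j$ be $n$ plus the number of facts with scopes of size at most~$j$. We show that
\begin{equation}\label{e:M}
M_j\le p^{a_j}n,\qquad 1\le j\le K.
\end{equation}
The facts with a given scope form a strictly decreasing chain of cosets, possibly followed by the empty set. So there are at most $K\lambda+1$ of them. This gives \eqref{e:M} for $j=1$.

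Let $j\ge2$. A set of size $j$ receives a fact only by a move $\mathrm{Derive}_j$ applied to it, and it is live just after such a move. It cannot become live in any other way: if $S_C^-$ is contained in all facts with scope $C$, this remains true when $S_C^-$ shrinks. Before a move $\mathrm{Derive}_j$, the move $\mathrm{Ask}_j$ is unavailable. Apply the sunflower lemma to the live $j$-sets containing a variable $v$, with $v$ deleted. It shows that at all times, each variable lies in at most
$$
(j-1)!\,(L_j-1)^{j-1}+1\le\delta:=(j-1)!\,L_j^{j-1}
$$
live $j$-sets. In particular, at most $\delta n$ of them are live at the end. A set ceases to be live only when a fact is added on a proper subset of it, and one such fact affects at most $\delta$ live $j$-sets. So at most $\delta M_{j-1}$ sets of size $j$ have ever been live, and
$$
M_j\le\bigl(1+(K\lambda+1)\delta\bigr)M_{j-1}\le pL_j^{j-1}p^{a_{j-1}}n=p^{a_j}n.
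$$

\smallskip
\emph{The number of questions.} Consider two successive moves $\mathrm{Ask}_j$. Before each of them, no move $\mathrm{Derive}_i$ with $i<j$ is available. Let $Z$ be the core used in the first move, $C$ a member of that sunflower, and $P=C\setminus Z$. Before the first move, $S_C$ is a coset that projects onto both $S_Z$ and~$S_P$. Since $C$ is live, $S_C\subsetneq S_C^-\subseteq S_Z\times S_P$. The preimages in $S_C$ of the elements of $S_Z$ all have the same size, which is therefore less than~$|S_P|$. Before the second move, the new $S_C$ lies in one of these preimages and projects onto the new~$S_P$. Hence $S_P$ has shrunk, so a fact with a nonempty scope inside $P$ has been added.

The $L_j$ sets $P$ are disjoint. By \eqref{e:M}, the number of moves $\mathrm{Ask}_j$ is therefore at most $1+M_{j-1}/L_j\le1+n/p$. Thus the process stops, after at most $K^2(1+n/p)$ questions, with a list of $E\le p^{3K!}n$ facts.

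\smallskip
\emph{The search.} Each set $S_C$ is defined by at most $2^K$ facts, namely the latest ones on the subsets of~$C$. So every fact is a consequence of at most $2^K$ earlier facts, its \emph{premises}, together with at most one answer or one constraint. Draw an arc to each fact from each of its premises. Questioner plays the game of \cite{DT} on this digraph as the first player, with the last fact challenged initially. When a fact is marked, he asks for the variables of its scope, and so learns whether it is true or false. He lets the second player always challenge the earliest false fact among the challenged and the marked ones. After $O(E/\log E)$ questions, he has a false fact whose premises are all true. This fact cannot come from a projection or from an answer. Hence it comes from a constraint, and that constraint is violated.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

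\subsection{The lower bounds in Theorems~\ref{t:main} and~\ref{t:equiv}}
Let $\cL$ be the system of Theorem~\ref{t:system}, and $\cM=\hat\cL$. The graph $\cH=\cH(\cM)$ has $O(\ell2^\ell)$ vertices and color classes of bounded size. We can choose $\ell$ so that $\cH$ has at most $n$ vertices and $2^\ell$ is of order $n/\log n$. Then $\cL$ is $m$-safe for all $m\le cn/(\log n\log\log n)$, where $c>0$ is an absolute constant. For these $m$, Lemmas~\ref{l:safe} and~\ref{l:tri} show that $\pr_2\WL_3(\cH)\not\le\Ds_m(\cH)$. Hence $m_k(n)\ge m_3(n)>m$. By the same lemmas, $\cG(\cM_0)$ is identified by $\WL_3$ and not by~$\Ds_m$. In particular, it is not identified by $\Ds_0=\WL_2$, so its dimension is~$3$.\qed

\subsection{The upper bounds in Theorems~\ref{t:main} and~\ref{t:equiv}}
Put
$$
K=k+1,\qquad d=\bigl\lfloor(\log n)^{1/(28K!)}\bigr\rfloor,\qquad s=d^2,\qquad b=2d^3.
$$
Let $n$ be large and $m\ge Cn/d$, where the constant $C$ is sufficiently large in terms of~$k$. Apply $\Ds_m$ to rainbows $\cX$ and $\cX'$ with at most $n$ points, and let $x$ and $x'$ be pairs with $c(x)=c'(x')$. Both bounds follow if we show that $x\equiv_kx'$.

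\smallskip
\emph{Reduction of the fibers.} For a tuple $y$, let $\Phi(y)$ be the sum of $\min\{|\Delta|,s\}$ over the fibers $\Delta$ of~$\cX^y$. This sum is at most $n$, and splitting a fiber cannot decrease it. Start with $y=x$, and append a point to $y$ as long as this increases $\Phi$ by at least~$d$. At the end, $|y|\le2+n/d$. Put $\cY=\cX^y$, and call a fiber of $\cY$ \emph{large} if it has at least $2s$ points.

Let $\alpha\in\Omega$, and let $\Delta$ be a large fiber. It is partitioned into sets $\alpha r$, where $r$ is a basis relation of $\cY$, and these sets are unions of fibers of~$\cX^{y\alpha}$. Let $a_\Delta$ be the number of points of $\Delta$ outside a largest part. Appending $\alpha$ increases the contribution of $\Delta$ to $\Phi$ by at least $\min\{a_\Delta,s\}$. Indeed, this is clear if the largest part has at least $s$ points, and otherwise the contribution becomes $|\Delta|\ge2s$. By the choice of $y$, it follows that $\sum_\Delta a_\Delta<d$.

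Call a basis relation $r\subseteq\Gamma\times\Delta$ \emph{thin} if the fiber $\Delta$ is large and $|r|<|\Gamma||\Delta|/2$. Let $e$ be the union of the thin relations. We have shown that $|\alpha e|<d$ for all~$\alpha$. Moreover, for any fiber $\Gamma$ and any large fiber $\Delta$, exactly one basis relation in $\Gamma\times\Delta$ is not thin, and its valency exceeds~$s$. The composition of $e$ with itself is a union of basis relations of valency less than $d^2=s$ that end in large fibers. Hence $e$ is transitive. On the union of the large fibers, it is also reflexive and symmetric.

Let $\Omega_0$ be the union of the sets $\{\alpha\}\cup\alpha e$ over all points $\alpha$ outside the large fibers, and let $\Omega_1=\Omega\setminus\Omega_0$. By transitivity, $e$ does not meet $\Omega_0\times\Omega_1$. Thus:
\begin{enumerate}
\item[(a)] $\Omega_0$ is a union of fibers of size less than $2sd=b$;
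\item[(b)] $\Omega_1$ is a union of classes of $e$, each of size less than $d$;
\item[(c)] if a pair has a point in $\Omega_1$ and does not belong to $e$, then its color in $\cY$ is determined by the fibers of its points.
\end{enumerate}
By Lemma~\ref{l:match}, the tuple $y$ is matched with a tuple $y'$ that begins with~$x'$. The color preserving algebraic isomorphism from $\cY$ to $\cY'=\cX'^{y'}$ takes $e$, $\Omega_0$, $\Omega_1$ to some $e'$, $\Omega'_0$, $\Omega'_1$ with the same properties. In the rest of the proof, colors are those of $\cY$ and~$\cY'$.

\smallskip
\emph{The set $\Omega_1$.} Let $f$ be the bijection of Lemma~\ref{l:match}(2). By Lemma~\ref{l:match}(3), it takes $\Omega_1$ to~$\Omega'_1$. For $\alpha\in\Omega_1$, list the class $\alpha e$ as a tuple $z$ with $z_1=\alpha$. Then $yz$ is matched with some $y'z'$ such that $z'_1=f(\alpha)$. By Lemma~\ref{l:match}(3), the map $z\mapsto z'$ is a color preserving injection of $\alpha e$ into $f(\alpha)e'$. It is onto, because the two classes have equal size. Hence, for each isomorphism type of colored classes, $\Omega_1$ and $\Omega'_1$ have equally many points in classes of this type, and so equally many such classes. By (c), there is a color preserving bijection $g_1:\Omega_1\to\Omega'_1$.

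\smallskip
\emph{The set $\Omega_0$.} We define a coset system whose variables are the fibers $\Delta\subseteq\Omega_0$. The values of $\Delta$ are the bijections onto the corresponding fiber of $\cY'$. Fixing one of them identifies them with the elements of $\sym(\Delta)$. For any two fibers, possibly equal, there is a constraint saying that the two bijections together preserve the colors on the union of these fibers. It is empty or a coset of the automorphism group of that union.

Responder has the following strategy. When asked for $\Delta$, she appends its points to the current extension of $y$, extends $y'$ to keep the tuples matched, and answers with the resulting bijection. By Lemma~\ref{l:match} and (a), she survives $\lfloor(m-|y|)/b\rfloor$ questions. On the other hand, Theorem~\ref{t:query} applies with $\lambda=b^2$ and $p=b^3$, and its bound multiplied by $b$ is
$$
O\Bigl(\frac n{b^2}+\frac{d^{\,27K!+3}\,n}{\log n}\Bigr)=O\Bigl(\frac nd\Bigr).
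$$
By the choice of $C$, the system is therefore $K$-consistent. For a set $F$ of at most $K$ fibers, let $S_F$ be the corresponding set of assignments.

\smallskip
\emph{The game.} Let $F$ be the set of fibers in $\Omega_0$ that contain pebbles. Duplicator maintains an element $g\in S_F$ such that $g\cup g_1$ maps each pebbled point to its partner. This is possible initially, because $\{x_i\}$ and $\{x'_i\}$ are corresponding fibers. When she has to choose a bijection, $|F|\le k$. She uses $g_1$ on~$\Omega_1$. On each fiber $\Delta\subseteq\Omega_0$, she uses the $\Delta$-component of some extension of $g$ in $S_{F\cup\{\Delta\}}$. This preserves her invariant. By the constraints and (c), the pebbled tuples always have the same type in $\cY$ and $\cY'$, and hence in $\cX$ and~$\cX'$. Thus $x\equiv_kx'$.\qed

\subsection{Proof of Corollary~\ref{c:hier}}
We have $\WL(\cG)=\Ds_0(\cG)\le\Ds_m(\cG)$. In view of Proposition~\ref{p:compare} and \eqref{e:fail}, it remains to find, for each $m\ge1$, a graph $\cH$ with $\Ds_m(\cH)\not\le\pr_2\WL_{m+1}(\cH)$, and also with $\Ws(\cH)\not\le\pr_2\WL_3(\cH)$ if $m=2$. The usual Cai-F\"urer-Immerman graphs over a complete graph serve this purpose.

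The variables of $\cM$ are the edges of the complete graph on $\{1,\dots,m+3\}$. The equation $B_i$ says that the sum of the edges at $i$ is $1$ for $i=1$ and $0$ otherwise. This system has no solutions. Put $\cH=\cH(\cM)$ and $\alpha_i=(B_i,0)$, a vertex of $\cG(\cM_0)$. A solution of at most $m+1$ equations extends to any further equation, because the latter still has an unassigned variable. Hence Duplicator can play forever with $m+2$ pebbles, using the maps $\alpha\mapsto\alpha+\sigma$. In particular, $(\alpha_1,\alpha_2)\equiv_{m+1}x'$ for a pair $x'$ of vertices of~$\cG(\cM)$.

Suppose that these two pairs lie in one basis relation of $\Ds_m(\cH)$, or that $m=2$ and they lie in one basis relation of~$\Ws(\cH)$. By Lemma~\ref{l:match} or by the definition of $\Ws$, the identity map of $\WL(\cH)$ has a $yy'$-extension, where $y=(\alpha_1,\dots,\alpha_m)$ and $y'=(\alpha'_1,\dots,\alpha'_m)$ with $\alpha'_1=x'_1$. Since it is an algebraic isomorphism, the triple $(\alpha_{m+1},\alpha_{m+2},\alpha_{m+3})$ has a counterpart $(\alpha'_{m+1},\alpha'_{m+2},\alpha'_{m+3})$ with the corresponding basis relations. Then $(\alpha_i,\alpha_j)$ and $(\alpha'_i,\alpha'_j)$ lie in one basis relation of $\WL(\cH)$ for all $i,j\le m+3$. Therefore $\alpha'_i$ has color $B_i$, and any two of the $\alpha'_i$ have a common neighbor. So they all lie in $\cG(\cM)$ and define a solution of $\cM$, a contradiction.\qed

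\section{Applications to projective planes}\label{s:planes}

\subsection{Proof of Theorem~\ref{t:planes}}
Let $x$ be a $4$-tuple of elements (points or lines) of a projective plane. Its \emph{shape} records which entries are points, which are equal, which are incident, which triples of points are collinear, and which triples of lines are concurrent. If $x$ consists of two distinct points $a,b$ and two distinct lines $L,M$, the shape also records whether $L\cap M$ lies on the line~$ab$. This notion is self-dual.

Let $\Lambda(x)$ be the following family of lines, indexed by the positions of the entries involved: the lines of $x$; the joins of two distinct points of $x$; and the joins of a point $a$ of $x$ with a point $L\cap M\ne a$, where $L\ne M$ are lines of~$x$. Suppose that an entry of $x$ is replaced by a point~$e$. The shape of the new tuple is determined by the shape of $x$, the equalities between $e$ and the points of $x$, and the incidences between $e$ and the members of~$\Lambda(x)$.

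\begin{lemma}\label{l:shape}
The shape of $x$ determines which members of $\Lambda(x)$ coincide, which triples of them are concurrent, and which points of $x$ lie on which of them.
\end{lemma}
\begin{proof}
Let $x$ contain exactly $l$ distinct lines. The case $l=4$ is trivial.

If $l=0$, the members are joins of at most four points. Coincidences and incidences are given by collinearities. Among any three pairs of these points, two pairs share a point. So three distinct joins are concurrent exactly when they pass through one of the given points.

If $l=1$, there are a line $L$ and at most three points, whose joins are treated as before. We have $L=ab$ exactly when $a,b\in L$. Two distinct joins meet in a point of $x$, and they are concurrent with $L$ exactly when this point lies on~$L$.

If $l=2$, there are lines $L,M$ meeting in a point $o$, and at most two points $a,b$. Every member except possibly $ab$ passes through $o$, and the shape tells whether $ab$ does. So three distinct members are concurrent exactly when they all pass through~$o$. Whenever the lines concerned are defined and $a\ne b$, each of the conditions $b\in ao$, $ao=bo$ and $ao=ab$ is equivalent to $o\in ab$. Finally, $ao=L$ means that $a\in L$, and $ab=L$ means that $a,b\in L$; the other cases are symmetric.

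If $l=3$, there is at most one point~$a$. If the lines pass through a point $o$, then so do all the members, and $ao$ equals a line of $x$ exactly when $a$ lies on that line. Otherwise, the members are joins of points taken from $a$ and the three vertices of the triangle. The equalities and collinearities among these points are known from the incidences of $a$, and the argument for $l=0$ applies.
\end{proof}

Now let $x$ and $x'$ be $4$-tuples of the same shape in two planes of order~$q$. By Lemma~\ref{l:shape}, the points of $x$ and the intersection points of distinct members of $\Lambda(x)$ correspond bijectively to their analogues for~$x'$, and this correspondence preserves incidence with the members. Every other point lies on at most one of the distinct lines in the family. Since each line has $q+1$ points and each plane has $q^2+q+1$ points, the correspondence extends to a bijection of all points that preserves incidence with the members. The dual argument gives a bijection of lines. Together they form a bijection $f$ such that, for every element $e$ and every $i$, replacing $x_i$ by $e$ and $x'_i$ by $f(e)$ gives tuples of the same shape.

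In the $5$-pebble game, Duplicator answers the empty position with any bijection that takes points to points. In every other position, she uses the above bijection $f$, repeating entries if fewer than four pebble pairs are in use. Then corresponding $4$-tuples of pebbled elements always have the same shape, and she never loses.\qed

\subsection{Proof of Corollary~\ref{c:planes}}
Two planes have isomorphic incidence graphs exactly when they are isomorphic or dual to each other. As usual when planes are compared up to isomorphism, we give points and lines different colors, so that nonisomorphic planes have nonisomorphic graphs. The strategy above respects these colors, and the lower bound follows. (Without the colors, the same bound holds whenever some plane of order $q$ is isomorphic neither to the given plane nor to its dual. For a prime power $q$ with a non-Desarguesian plane this is always so, because the Desarguesian plane is self-dual.)

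Let $q\ge16$ be a power of~$2$. There is a non-Desarguesian plane of order $q$, coordinatized by a proper semifield \cite{Kn}. It remains to show that $\WL_5$ identifies the incidence graph $\cG$ of the Desarguesian plane of order~$q$. Let $\kappa(u,v,w)$ say that $u,v,w$ have a common neighbor. Consider the following sentence: for all $a,b,c,d$ such that any two of them have a common neighbor and no three do, there is $N$ such that
$$
\exists e\,\bigl(e\text{ is adjacent to }N\ \wedge\ \kappa(a,b,e)\ \wedge\ \kappa(c,d,e)\bigr),
$$
and the same holds for the two other ways of splitting $a,b,c,d$ into pairs. This sentence needs only six variables, since the quantifier inside $\kappa$ can reuse~$N$. It says that the diagonal points of every quadrangle are collinear, both in the plane and in its dual. So it is true in $\cG$, the characteristic being~$2$.

Any graph $\WL_5$-equivalent to $\cG$ is bipartite and $(q+1)$-regular, and has diameter $3$ and girth~$6$. Hence it is the incidence graph of a plane of order $q$, and it satisfies our sentence. By Gleason's theorem \cite{Gl}, a finite projective plane in which every quadrangle has collinear diagonal points is Desarguesian. Thus this graph is isomorphic to~$\cG$.\qed

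\end{document}
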